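\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\bf A short proof that all words are seen in truncated long-range
percolation on the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Put independent random letters $0$ and $1$ on the vertices of $\Z^2$, open
vertical nearest-neighbor edges with probability $\eps$, and open horizontal
edges of length $i$ with probability $p_i$. Gomes, Lima and Silva proved that
if $p_i\geq(i\log i)^{-1}$ for large $i$, then with positive probability every
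infinite binary word can be read along an open path from the origin that uses
no edge longer than a suitable constant $K$. We give a short proof of this
theorem, made of one Chernoff bound and one Peierls argument. The proof also
shows that the probability tends to $1$ as $K\to\infty$.
\end{abstract}

\section{Introduction}

Our setting is the following random graph on $\Z^2$. Fix $\eps\in(0,1]$, a
sequence $(p_i)_{i\geq1}$ in $[0,1]$, and a truncation constant $K\in\N$. A
vertical edge $\{(x,t),(x,t+1)\}$ is open with probability $\eps$. A horizontal
edge $\{(x,t),(y,t)\}$ is open with probability $p_{|x-y|}$ if
$1\leq|x-y|\leq K$, and is closed if $|x-y|>K$. Different edges are independent.

\subsection{Background and motivation}

If $\sum_i p_i=\infty$, the untruncated graph has infinite degrees, and one may
ask whether an infinite cluster remains for some finite $K$. Sidoravicius,
Surgailis and Vares \cite{SSV} showed that it does when
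$p_i\geq(i\log i)^{-1}$ for large $i$. Menshikov, Sidoravicius and
Vachkovskaia \cite{MSV} treated sequences whose sums diverge more slowly.
Recently, Hartarsky, Severo and Teixeira \cite{HST} settled the question for
all non-summable sequences by an isoperimetric method. These results concern
connectivity alone, whereas here the paths must also spell prescribed words.

\subsection{Percolation of words}

Give each vertex $v$ a letter $\eta(v)$, equal to $1$ with probability
$p\in(0,1)$ and to $0$ otherwise, independently of the other letters and of
the edges. Write $\P^K_{p,\eps}$ for the joint law. A \textbf{word} is an
element $\xi$ of $\Xi=\{0,1\}^{\N}$. It is \textbf{seen from the origin} if
there is a self-avoiding open path $0=v_0,v_1,v_2,\dots$ with
$\eta(v_i)=\xi_i$ for all $i\geq1$. Let $W_0$ be the set of such words. Since
degrees are bounded, K\H{o}nig's lemma shows that $W_0=\Xi$ if and only if
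every finite word is seen. In particular, this event is measurable.

The subject goes back to Benjamini and Kesten \cite{BK}, who showed that for
$p=1/2$ all words are seen somewhere on the nearest-neighbor lattice $\Z^d$,
$d\geq10$. Nolin, Tassion and Teixeira \cite{NTT} extended this to $d\geq3$.
Gomes, Lima and Silva studied truncated long-range graphs, first for $d\geq3$
and any non-summable sequence \cite{GLS1}, and then for the planar model above
\cite{GLS2}.

\subsection{Results}

We prove the following form of the main theorem of \cite{GLS2}.

\begin{theorem}\label{main}
Suppose that $p_i\geq(i\log i)^{-1}$ for all large $i$. Then, for every
$p\in(0,1)$ and $\eps\in(0,1]$,
\[
\lim_{K\to\infty}\P^K_{p,\eps}(W_0=\Xi)=1.
\]
\end{theorem}

Theorem 1 of \cite{GLS2} states, under the same hypothesis, that this
probability is positive for some $K$. The proof there runs a growth algorithm
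inside horizontal boxes. A run uses a variable number of letters and fails with
a small constant probability, which is not small enough for a union bound over
words. The exploration is therefore repeated many times, with a record of the
vertices and edges already examined. That proof also needs a bound on the
number of letters used, an explicit initial configuration, and a large
deviation estimate for oriented percolation from \cite{GLS1}.

None of these steps is needed if the growth takes place across successive rows,
at exactly two letters per row. Each row then brings fresh randomness, and a
renormalized vertex uses exactly $2T$ letters while failing with probability
doubly exponentially small in $T$. The union bound over words can thus be taken
inside an ordinary Peierls sum.

Several ingredients are borrowed. Reading two letters with a long edge followed
by a short one comes from \cite{GLS1}. Building up a population in a box before
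crossing to the next box comes from \cite{MSV,GLS2}, and \cite{GLS2} also uses
the parity of edge lengths to obtain independence. Weighing failure
probabilities against the number of finite words is the strategy of
\cite{NTT,GLS1}; in \cite{CG} it is applied to a growing population in one
dimension. The contour count is the classical one for oriented percolation
\cite{D}.

Section~\ref{sec:proof} proves Theorem~\ref{main} using one lemma, which is
established in Section~\ref{sec:lemma}. Section~\ref{sec:gen} shows that the
same proof covers the wider class of sequences in \cite[Theorem~3]{GLS2}.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\subsection{Proof overview}

Cut each row into boxes of length $n$. On average, a vertex has at least of
order $\log\log n$ open edges into its own box and $1/\log n$ into the next
one. A small population that moves up row by row can therefore multiply by a
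large constant $b$ at each step. After $T$ steps it has gained a factor $b^T$,
which pays for a crossing to the next box. The argument has three parts.

\medskip
\noindent\textbf{Part I.} We give each box a population threshold that follows
this cycle of growth and crossing (Section~\ref{sec:renorm}).

\noindent\textbf{Part II.} For a fixed word, we follow the set of vertices
reached in each row. A box is very unlikely to miss its threshold when a box
feeding it has met its own (Section~\ref{sec:explore}).

\noindent\textbf{Part III.} If some word is not seen, such misses occur near
the origin or all along a contour. A contour of length $m$ involves only the
first $2mT$ letters, so we can sum over contours and words together
(Section~\ref{sec:conclusion}).

\subsection{The renormalization}\label{sec:renorm}

Let $\rho=\eps\min\{p,1-p\}^2$. Our parameters are integers $b\geq2$ and
$T\geq1$, and a positive multiple $n$ of $4$. With $h=b^{2T}$ and
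$r_i=\min\{p_i,1/h\}$, we require that
\begin{equation}\label{cond}
\sum_{i\leq n/2,\ i\text{ odd}}r_i\geq\frac{4b}{\rho}
\qquad\text{and}\qquad
nr_i\geq\frac{16\,b^{1-T}}{\rho}\quad\text{for all } n/2<i<2n.
\end{equation}
For fixed $b$, this holds with $n=2^{T^2}$ once $T$ is large. Indeed, we then
have $h\leq n/2$ and $r_i\geq(i\log i)^{-1}$ for all $i\geq h$. So the sum is
at least $\frac12(\log\log n-\log\log h)-O(1)=\frac12\log T-O(1)$, and for
$n/2<i<2n$ we have $nr_i\geq(2\log 2n)^{-1}$, which is of order $T^{-2}$. The
hypothesis on $(p_i)$ is used nowhere else. From now on, $K=2n$ and
$\P=\P^{2n}_{p,\eps}$.

For $j\in\Z$ and $t\in\Z_+=\{0,1,\dots\}$, let $I_j=\{jn,\dots,(j+1)n-1\}$ and
define the \textbf{box} $B_{j,t}=I_j\times\{t\}$. Its \textbf{threshold} is
\[
h_t=\begin{cases} b^t & \text{if } 0\leq t\leq 2T,\\
h_{t-T} & \text{if } t>2T.\end{cases}
\]
The \textbf{parents} of $B_{j,t+1}$ are $B_{j,t}$ and, when
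$t\in\{2T,3T,\dots\}$, also $B_{j-1,t}$. Note that $h_t\leq h$ and
$h_{t+1}\leq bh_t$ for all $t$, and that $h_{t+1}=b^{1-T}h_t$ for
$t\in\{2T,3T,\dots\}$.

To each renormalized vertex $z=(u,v)\in\Z_+^2$ we attach the \textbf{stack}
\[
S_z=\{B_{u,t}:(u+v+1)T<t\leq(u+v+2)T\}.
\]
The stacks are disjoint. Each consists of $T$ boxes, with thresholds
$b^{T+1},\dots,b^{2T}$ from bottom to top. The top box of $S_z$ is a parent of
the bottom boxes of $S_{z+(1,0)}$ and $S_{z+(0,1)}$.

\subsection{The exploration process}\label{sec:explore}

Fix a word $\xi$. We define sets $A_t=A_t(\xi)\subset\{x\in\Z:x+t\text{ is
even}\}$, starting from $A_0=\{0\}$. An integer $y$ with $y+t$ odd belongs to
$A_{t+1}$ if and only if
\begin{itemize}
\item[(a)] the edge $\{(x,t),(y,t)\}$ is open for some $x\in A_t$, and
\item[(b)] the edge $\{(y,t),(y,t+1)\}$ is open, $\eta(y,t)=\xi_{2t+1}$, and
$\eta(y,t+1)=\xi_{2t+2}$.
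\end{itemize}
The set $A_t$ depends on $\xi$ only through its first $2t$ letters. Each point
of $A_t$ ends an open path $(0,0),(y_1,0),(y_1,1),(y_2,1),\dots,(y_t,t)$ that
spells these letters. This path is self-avoiding, because its two vertices in
any row have different parity. By K\H{o}nig's lemma, if $\xi\notin W_0$ then
$A_t$ is empty for all large $t$.

The test at $(y,t)$ inspects only the horizontal edges of odd length at
$(y,t)$, the vertical edge above $(y,t)$, and the letters at the two ends of
that vertical edge. No edge or letter is shared by two tests. Indeed, a
horizontal edge of odd length has exactly one endpoint with odd coordinate sum,
and the vertical edges $\{(y,t),(y,t+1)\}$ with $y+t$ odd have no common
endpoints. Hence, given $\F_t=\sigma(A_0,\dots,A_t)$, \emph{the events
$\{y\in A_{t+1}\}$ are independent}, and for $y+t$ odd,
\begin{equation}\label{step}
\P(y\in A_{t+1}\mid\F_t)\geq
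\rho\Bigl(1-\prod_{x\in A_t,\ |x-y|\leq 2n}(1-p_{|x-y|})\Bigr).
\end{equation}

Call the box $B_{j,t}$ \textbf{full} if $|A_t\cap I_j|\geq h_t$. For example,
$B_{0,0}$ is full. Say that a box \textbf{fails} if it has a full parent but is
not full.

\begin{lemma}\label{lem}
Assume \eqref{cond}. For every word $\xi$ and every finite set $\mathcal S$ of
boxes,
\[
\P(\text{all boxes of $\mathcal S$ fail for $\xi$})\leq
\prod_{B_{j,t}\in\mathcal S}e^{-h_t/4}.
\]
\end{lemma}

\subsection{Proof conclusion}\label{sec:conclusion}

We use one standard fact of planar topology \cite[Proposition~11.2]{G}. If
$C\subset\Z^2$ is finite and connected for nearest-neighbor adjacency, then
there is a self-avoiding circuit of the dual lattice that has $C$ in its
interior and crosses only edges with an endpoint in $C$. We call such a circuit
a \textbf{contour} when $0\in C\subset\Z_+^2$.

\begin{proof}[Proof of Theorem~\ref{main}]
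Assume \eqref{cond}, and take $T$ large enough that
$\delta:=Te^{-b^T/4}\leq1$. Call $z\in\Z_+^2$ \textbf{good} for $\xi$ if the
top box of $S_z$ is full.

\medskip
\noindent\emph{The origin.} If $0$ is not good, then $B_{0,2T}$ is not full, so
$B_{0,t}$ fails for some $1\leq t\leq2T$. Whether $B_{0,t}$ fails depends on
$\xi$ only through its first $2t$ letters. By Lemma~\ref{lem},
\begin{equation}\label{start}
\P(0\text{ is not good for some word})\leq\sum_{t\geq1}4^te^{-b^t/4}.
\end{equation}

\noindent\emph{Contours.} A contour must cross the negative horizontal axis,
and can do so only between $(-1,0)$ and $(0,0)$. So there are at most $3^m$
contours of length $m$. Traverse such a contour $\gamma$ counterclockwise.
Exactly half of its steps go north or west. Each of these steps separates an
inner vertex $z\in C$ from an outer vertex $z'$, equal to $z+(1,0)$ or
$z+(0,1)$. Let $D(\gamma)\subset\Z_+^2$ be the set of these outer vertices.
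Each of them arises from at most two steps, so $|D(\gamma)|\geq m/4$. Since
$\gamma$ surrounds both $0$ and $z$, the vertex $z'=(u,v)$ satisfies
$u+v\leq m/2$. As $m\geq4$, the stack $S_{z'}$ lies at heights at most $mT$.

Let $E(\gamma,\xi)$ be the event that, for every $z'\in D(\gamma)$, some box of
$S_{z'}$ fails for $\xi$. It depends on $\xi$ only through its first $2mT$
letters. Summing Lemma~\ref{lem} over the choices of one box in each of these
stacks gives
\begin{equation}\label{contour}
\P(E(\gamma,\xi))\leq\bigl(Te^{-b^T/4}\bigr)^{|D(\gamma)|}\leq\delta^{m/4}.
\end{equation}

\noindent\emph{The union bound.} Suppose that $0$ is good for $\xi$ but
$\xi\notin W_0$. Then only finitely many vertices are good. Let $C$ be the
connected component of $0$ among them, and let $\gamma$ be its contour. Each
$z'\in D(\gamma)$ is adjacent to $C$ and outside $C$, so it is not good, while
$z'-(1,0)$ or $z'-(0,1)$ is good. Thus the top box of $S_{z'}$ is not full,
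while its bottom box has a full parent. The lowest box of $S_{z'}$ that is not
full therefore fails, and $E(\gamma,\xi)$ occurs. There are $4^{mT}$ words of
length $2mT$, so \eqref{start} and \eqref{contour} yield
\[
\P^{2n}_{p,\eps}(W_0\neq\Xi)\leq
\sum_{t\geq1}4^te^{-b^t/4}+\sum_{m\geq4}\bigl(3\cdot4^T\delta^{1/4}\bigr)^m.
\]
The first sum is as small as we wish when $b$ is large. For fixed $b$, the
second tends to $0$ as $T\to\infty$, because
$4^T\delta^{1/4}=4^TT^{1/4}e^{-b^T/16}\to0$. Finally, opening more edges can
only enlarge $W_0$, so $\P^K_{p,\eps}(W_0=\Xi)$ is non-decreasing in $K$. The
theorem follows.
\end{proof}

\section{Proof of Lemma~\ref{lem}}\label{sec:lemma}

Given $\F_t$, we know which boxes at height $t+1$ have a full parent, and these
boxes are full independently of one another. By conditioning row by row, it
suffices to show that, when $B_{j,t+1}$ has a full parent $B_{k,t}$,
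\begin{equation}\label{goal}
\P(N<h_{t+1}\mid\F_t)\leq e^{-h_{t+1}/4},
\qquad\text{where } N=|A_{t+1}\cap I_j|.
\end{equation}

First, \eqref{cond} implies that every $x\in I_k$ satisfies
\begin{equation}\label{weight}
\sum_{y\in I_j,\ y-x\text{ odd}}r_{|x-y|}\geq\frac{4h_{t+1}}{\rho h_t}.
\end{equation}
If $k=j$, this holds because $I_j$ has at least $n/2$ points on one side of $x$
and $h_{t+1}\leq bh_t$. If $k=j-1$, then $h_{t+1}=b^{1-T}h_t$, and the right
half of $I_j$ contains $n/4$ points $y$ with $y-x$ odd, all satisfying
$n/2<y-x<2n$.

Now choose $A\subset A_t\cap I_k$ with $|A|=h_t$. For $y\in I_j$ with $y+t$
odd, put $s_y=\sum_{x\in A}r_{|x-y|}$. Then $s_y\leq h_t/h\leq1$, and all the
distances involved are less than $2n$. So \eqref{step} gives
\[
\P(y\in A_{t+1}\mid\F_t)\geq\rho(1-e^{-s_y})\geq\rho s_y/2.
\]
Summing over $y$ and applying \eqref{weight} to each of the $h_t$ points of
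$A$, we find that $N$ has conditional mean $\mu\geq2h_{t+1}$. Since $N$ is
conditionally a sum of independent indicators,
$\mathbb E[2^{-N}\mid\F_t]\leq e^{-\mu/2}\leq e^{-h_{t+1}}$. By Markov's
inequality, the probability in \eqref{goal} is at most
$(2/e)^{h_{t+1}}\leq e^{-h_{t+1}/4}$. \qed

\section{Generalization}\label{sec:gen}

The proof above needs only that, for each $b$, condition \eqref{cond} can be
met with $T$ arbitrarily large. This gives the next result. It contains
Theorem 3 of \cite{GLS2}, whose proof is sketched there.

\begin{theorem}\label{gen}
Let $(q_i)$ be positive and non-increasing, with $p_i\geq q_i$ for all large
$i$. Put $\lambda_n=nq_{2n}$, and suppose that, as $n\to\infty$,
\[
\lambda_n\to0\qquad\text{and}\qquad
\sum_{\lambda_n^{-3}\leq i\leq n/2}q_i\to\infty.
\]
Then $\lim_{K\to\infty}\P^K_{p,\eps}(W_0=\Xi)=1$ for every $p\in(0,1)$ and
$\eps\in(0,1]$.
\end{theorem}

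\begin{proof}
Fix $b$, and let $n\to\infty$ through multiples of $4$. Let $T$ be the least
positive integer with $b^{T-1}\lambda_n\geq16/\rho$. Then $T\to\infty$ and
$h=b^{2T}=O(\lambda_n^{-2})$, so $h\leq\lambda_n^{-3}\leq n/2$ for large $n$.
Monotonicity and $\lambda_n\to0$ imply $iq_i\to0$. Hence, for large $n$, we
have $q_i\leq1/h$ and so $r_i\geq q_i$ for all $i\geq h$. By monotonicity
again, the sum in \eqref{cond} is at least
$\frac12\bigl(\sum_{h\leq i\leq n/2}q_i-q_h\bigr)$, which tends to infinity.
For $n/2<i<2n$ we have $nr_i\geq\lambda_n\geq16\,b^{1-T}/\rho$. Thus
\eqref{cond} holds for all large $n$.
\end{proof}

The argument does not cover arbitrary non-summable sequences. Whether all words
are seen in that generality is left open in \cite{GLS2}, and we do not settle
it here.

\end{document}
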